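\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
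\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Commutativity of Eisenbud operators]{On the commutativity of Eisenbud operators for high syzygies over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We disprove Eisenbud's conjecture that, over a local complete intersection, the CI operators can be chosen to commute on the minimal free resolution of a sufficiently high syzygy. More precisely, the conjecture holds over a given complete intersection if and only if its codimension is at most two. In higher codimension we attach to each intermediate hypersurface a periodic module on whose resolution no three independent operators can be made to commute. We then show that operators of higher degree do not repair the conjecture, and we prove an analogous dichotomy for minimal projective resolutions over finite group schemes.
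\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $(Q,\fn,k)$ be a regular local ring, let $f_1,\ldots,f_c \in \fn^2$ be a regular sequence, and set $R = Q/(f_1,\ldots,f_c)$. Much of what is known about infinite free resolutions over $R$ comes from an action of the polynomial ring $R[\chi_1,\ldots,\chi_c]$ on $\Ext$. Gulliksen \cite{Gulliksen} proved that $\Ext_R^\bullet(M,N)$ is finitely generated over this ring when $M$ and $N$ are finitely generated. Eisenbud \cite{Eisenbud} then realized the action on any free resolution $(F,d)$ of $M$. One lifts $d$ to a sequence of maps $\wt{d}$ between free $Q$-modules, writes
\begin{equation} \label{eq:operators}
\wt{d}^{\,2} = f_1 \wt{t}_1 + \cdots + f_c \wt{t}_c,
\end{equation}
and sets $t_i = \wt{t}_i \otimes_Q R$. The $t_i$ are called \emph{CI operators}, or Eisenbud operators. They are chain maps of degree $-2$, and they commute up to homotopy. On the standard, usually non-minimal, resolutions of \cite[\S7]{Eisenbud} they commute exactly, and Eisenbud conjectured that this can also be arranged on minimal resolutions. Avramov, Gasharov, and Peeva \cite[\S9]{AGP} disproved the form of the conjecture that concerns the entire resolution. The structure theory over $R$ is asymptotic in nature, however, and their work left the following form open.

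\begin{conjecture}[Eisenbud] \label{conjecture}
Let $M$ be a finitely generated $R$-module. Then on the minimal free resolution of a sufficiently high syzygy of $M$, the CI operators $t_1,\ldots,t_c$ can be chosen to commute.
\end{conjecture}

The conjecture would make the tail of every minimal resolution a differential graded module over $R[\chi_1,\ldots,\chi_c]$. In codimension two these tails were described by Avramov and Buchweitz \cite{ABcodim}. In arbitrary codimension they were described by Eisenbud and Peeva \cite{EP} by means of higher matrix factorizations. Eisenbud and Peeva record Conjecture \ref{conjecture} as open, and they obtain some of the commutation relations that it predicts. The homotopies for the commutators are among the higher CI operators of Eisenbud, Peeva, and Schreyer \cite{EPS}. We know of no earlier proof or counterexample for any ring with $c \geq 3$.

Our focus on hypersurfaces is suggested by the work of Drupieski and Kujawa \cite{DK} on elementary supergroup schemes. In height one, they identify the points of the cohomological spectrum with homomorphisms out of a supergroup $\M_1$ whose group algebra is the hypersurface ring $k[[u,v]]/(u^p+v^2)$. A point lies in the support of a module exactly when the pullback of the module has infinite injective dimension \cite[Theorem 3.4.1]{DK}. Their proof exploits a division of the cohomology classes at the chosen point: the classes vanishing there are killed by pullback to the hypersurface, while one remaining class survives together with all of its powers. As they explain, testing on hypersurfaces originates in commutative algebra, notably in \cite{Avramov,ABsupport}. A similar division appears here, for a different purpose. Given an intermediate hypersurface
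\[
Q \twoheadrightarrow Q/(f) \twoheadrightarrow R,
\]
we use the operators that vanish at $f$ to build an obstruction to commutativity in low degrees. Multiplication by powers of the surviving operator then carries the obstruction past every truncation.

The main result, Theorem \ref{theorem:periodic}, applies to every $R$ with $c \geq 3$ and to every minimal generator $f$ of the defining ideal. It produces a maximal Cohen--Macaulay module $M$, supported at the single point $f$ and with a resolution of period two, such that no three independent CI operators commute on any truncation of the minimal resolution of $M$. The failure persists when an arbitrary direct summand is added to $M$. It follows in Corollary \ref{corollary:dichotomy} that
\[
\text{Conjecture \ref{conjecture} holds for all finitely generated $R$-modules} \quad \Longleftrightarrow \quad c \leq 2.
\]
There is no restriction on the dimension, the characteristic, or the residue field of $R$. The implication from right to left should be regarded as known, at least for infinite residue fields (cf.\ \cite{ABcodim,EP}). We include a short proof of it that is valid in general.

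One might hope to save the conjecture by replacing the $\chi_i$ with their powers, or with some other system of parameters. Theorem \ref{theorem:higherdegree} rules this out. Counterexamples can also be very small: by Proposition \ref{prop:example}, Conjecture \ref{conjecture} fails for the module $R/(x_1,x_2x_3)$ of length three over $R = k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$. Finally, Theorem \ref{theorem:groups} gives the corresponding dichotomy for finite group schemes, with the Krull dimension of the cohomology ring in place of $c$.

\subsection{Organization of the paper}

Section \ref{section:operators} treats complete intersections and finite group schemes together. After recalling the relevant rings of operators, in Section \ref{subsection:eventual} we restate Conjecture \ref{conjecture} in a form that makes sense for complexes. Section \ref{subsection:pairs} gives a sufficient condition for two operators to commute, and Section \ref{subsection:obstruction} gives a necessary one.

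In Section \ref{section:hypersurfaces} we apply these conditions at the point defined by a hypersurface. The periodic counterexamples are constructed in Section \ref{subsection:periodic}. Operators of higher degree and the explicit example are treated in Sections \ref{subsection:higher} and \ref{subsection:example}, and finite group schemes in Section \ref{subsection:groups}.

\subsection{Conventions}

The notation $Q$, $\fn$, $k$, $f_i$, $c$, and $R$ is as above. Set $I = (f_1,\ldots,f_c)$, and let $\fm$ be the maximal ideal of $R$. The letter $A$ denotes either $R$ or the group algebra $kG$ of a finite group scheme $G$ over a field $k$. In the latter case $k$ also denotes the trivial module. We write $J$ for the Jacobson radical of $A$. All $A$-modules are finitely generated.

Complexes are graded homologically, with $X[1]_n = X_{n-1}$. Let $\D(A)$ be the bounded derived category of $A$-modules, and set $\Ext_A^n(X,Y) = \Hom_{\D(A)}(X,Y[n])$. We write composition of $\Ext$ classes as juxtaposition, suppressing shifts. Each $X \in \D(A)$ has a \emph{minimal resolution}: a complex $F$ of finitely generated projective modules, isomorphic to $X$ in the derived category, with $F_n = 0$ for $n \ll 0$ and $d(F) \subseteq JF$. In particular, the complexes $\Hom_A(F,k)$ and $\Hom_A(F,A/J)$ have zero differential.

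Let $\sup X$ be the largest degree in which $X$ has nonzero homology. For $n \geq \sup X$, set $\Omega_n X = \coker(d: F_{n+1} \to F_n)$. Up to shift, the quotient complex $F_{\geq n} = F/F_{<n}$ is the minimal resolution of $\Omega_n X$. If $X$ is a module, then $\Omega_n X$ is its $n$-th syzygy.

\section{Operators on minimal resolutions} \label{section:operators}

\subsection{Rings of operators} \label{subsection:rings}

To each of the rings $A$ we attach a commutative graded ring $\calS$, concentrated in even nonnegative degrees. Every homogeneous $s \in \calS$, of degree $|s|$, defines morphisms $s_X: X \to X[|s|]$ that are natural in $X \in \D(A)$ and compatible with shifts. These make $\Ext_A^\bullet(X,Y)$ into a graded $\calS$-module, and composition is $\calS$-bilinear.

If $A = kG$, then $\calS = \opH^{\mathrm{ev}}(G,k)$ and $s_X = s \otimes \id_X$. If $A = R$, then $\calS = R[\chi_1,\ldots,\chi_c]$ with $|\chi_i| = 2$, and $(\chi_i)_X$ is the homotopy class of the operator $t_i$ on a free resolution of $X$. The properties just listed are established in \cite[\S1]{Eisenbud}; see also \cite{AS}. By \eqref{eq:operators}, a change of the generators $f_i$ changes the $\chi_i$ by the dual substitution. Thus $\calS^2 = \Hom_R(I/I^2,R)$, and $\chi_1,\ldots,\chi_c$ is the basis dual to $f_1,\ldots,f_c$.

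\begin{theorem}[Gulliksen \cite{Gulliksen}; Friedlander and Suslin \cite{FS}] \label{theorem:fg}
In both cases $\calS$ is Noetherian, and $\Ext_A^\bullet(M,N)$ is a finitely generated $\calS$-module for all $A$-modules $M$ and $N$.
\end{theorem}

For $A = R$, set $S = \calS/\fm\calS = k[\chi_1,\ldots,\chi_c]$, and write $\ol{s}$ for the image in $S$ of $s \in \calS$. The action of $\calS$ on $\Ext_R^\bullet(X,k)$ factors through $S$. Set $\calE = \Ext_R^\bullet(k,k)$. The next fact is standard.

\begin{lemma} \label{lemma:free}
The graded $S$-module $\calE$ is free of finite rank. In particular, there is an $S$-linear map $\rho: \calE \to S$ with $\rho(1) = 1$.
\end{lemma}

\begin{proof}
Let $(K,\partial)$ be the Koszul complex over $Q$ on a minimal generating set of $\fn$. Since $f_i \in \fn^2$, there exist $e_i \in \fn K_1$ with $\partial e_i = f_i$. Let $\Gamma$ be the divided power algebra over $Q$ on $c$ variables of degree $2$, and let $\wt{t}_i$ lower the exponent of the $i$-th variable by one. The map $\wt{d} = \partial \otimes 1 + \sum_i e_i \otimes \wt{t}_i$ on $K \otimes_Q \Gamma$ satisfies \eqref{eq:operators}. Its reduction modulo $I$ is Tate's resolution of $k$ over $R$ \cite[Theorem 4]{Tate}, which is minimal. Hence $\calE \cong \Hom_Q(K,k) \otimes_k S$ as graded $S$-modules. Since $\calE^0 = k$, the element $1$ is part of a homogeneous basis.
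\end{proof}

\subsection{Eventual commutativity} \label{subsection:eventual}

Let $F$ be the minimal resolution of $X \in \D(A)$, and let $s \in \calS$ be homogeneous. A \emph{representative} of $s$ on $F$ is a chain map $\tau: F \to F$ of degree $-|s|$ in the homotopy class $s_X$.

For $A = R$, choosing CI operators on $F$ is the same as choosing representatives of $\chi_1,\ldots,\chi_c$. Indeed, if $h_1,\ldots,h_c$ are maps of degree $-1$ with lifts $\wt{h}_i$, then replacing $\wt{d}$ by $\wt{d} + \sum_i f_i \wt{h}_i$ replaces $t_i$ by $t_i + dh_i + h_id$.

\begin{definition}
Homogeneous elements $s_1,\ldots,s_m \in \calS$ of positive degrees \emph{eventually commute on $X$} if they have representatives $\tau_1,\ldots,\tau_m$ on the minimal resolution $F$ of $X$ such that $\tau_i\tau_j = \tau_j\tau_i$ on $F_n$ for all $i,j$ and all $n \gg 0$.
\end{definition}

\begin{remark} \label{remark:polynomials}
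If $s_1,\ldots,s_m$ eventually commute on $X$, then so does any finite set of homogeneous elements of positive degrees in the $\calS^0$-subalgebra that they generate. As representatives one takes the corresponding polynomials in the $\tau_i$.
\end{remark}

\begin{lemma} \label{lemma:syzygy}
Let $X \in \D(A)$, and let $s_1,\ldots,s_m \in \calS$ be homogeneous of positive degrees. Then the following are equivalent:
\begin{enumerate}
\item The $s_i$ eventually commute on $X$.
\item For all $n \gg 0$, the $s_i$ have commuting representatives on the minimal resolution of $\Omega_n X$.
\item For some $n \geq \sup X$, the $s_i$ eventually commute on $\Omega_n X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n \geq \sup X$, and let $q: F \to F_{\geq n}$ be the quotient map. A representative $\tau$ of $s = s_i$ on $F$ preserves $F_{<n}$, so it induces a chain map $\ol{\tau}$ on $F_{\geq n}$. We claim that $\ol{\tau}$ represents $s$. If $\tau'$ is a representative of $s$ on $F_{\geq n}$, then by naturality $\tau' q$ is homotopic to $q\tau = \ol{\tau}q$. For $j > 0$ the map
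\[
q^*: \Ext_A^j(F_{\geq n},F_{\geq n}) \to \Ext_A^j(F,F_{\geq n})
\]
is an isomorphism, since both sides identify with $\opH^{n+j}(\Hom_A(F,\Omega_n X))$. So $\tau'$ and $\ol{\tau}$ are homotopic, as claimed.

The claim shows that (1) implies (2), and evidently (2) implies (3). For the remaining implication, any representative of $s$ on $F_{\geq n}$ has the form $\ol{\tau} + dh + hd$. Extend $h$ by zero to $F$. Then $\tau + dh + hd$ is a representative on $F$ that agrees with the given one in all large degrees. Hence (3) implies (1).
\end{proof}

Thus Conjecture \ref{conjecture} asserts that $\chi_1,\ldots,\chi_c$ eventually commute on $M$. By Remark \ref{remark:polynomials}, this does not depend on the choice of the generators $f_i$.

\subsection{Commuting pairs} \label{subsection:pairs}

When one of two operators is surjective on the tail of the resolution, the next result is in the spirit of the partial commutativity obtained in \cite{EP}. We only require the two operators to be jointly surjective.

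\begin{proposition} \label{prop:pairs}
Let $X \in \D(A)$, and let $a,b \in \calS$ be homogeneous of positive degrees. Suppose that for $n \gg 0$, no nonzero element of $\Ext_A^n(X,A/J)$ is annihilated by both $a$ and $b$. Then $a$ and $b$ eventually commute on $X$.
\end{proposition}

\begin{proof}
Set $\alpha = |a|$ and $\beta = |b|$, so that $\alpha,\beta \geq 2$. Let $\tau$ and $\sigma$ represent $a$ and $b$ on the minimal resolution $F$. For a map $h: F \to F$ of odd degree, write $\partial h = dh+hd$. Since $ab = ba$, there is a map $h$ with $\tau\sigma - \sigma\tau = \partial h$. Given maps $x$ and $y$ of degrees $1-\alpha$ and $1-\beta$, set $\tau' = \tau + \partial x$ and $\sigma' = \sigma + \partial y$. Because $\tau$ and $\sigma'$ commute with $d$, one has
\begin{equation} \label{eq:commutator}
\tau'\sigma' - \sigma'\tau' = \partial \omega, \quad \text{where} \quad \omega = h + x\sigma' - \sigma' x + \tau y - y\tau.
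\end{equation}
Let a subscript $n$ denote restriction to $F_n$. Then
\begin{equation} \label{eq:omega}
\omega_n = (\tau_{n+1-\beta} + x_{n-\beta}d)\,y_n - \sigma'_{n+1-\alpha}\,x_n + \bigl[ h_n + x_{n-\beta}(\sigma_n + y_{n-1}d) - y_{n-\alpha}\tau_n \bigr].
\end{equation}

Choose $n_0$ so that the hypothesis holds in all degrees at least $n_0+1-\alpha-\beta$, and set $x_n = y_n = 0$ for $n < n_0$. Let $n \geq n_0$, and suppose that $x_i$ and $y_i$ have been defined for $i < n$. These determine the bracketed term in \eqref{eq:omega}, and also the map
\[
\Theta = (\tau_{n+1-\beta} + x_{n-\beta}d,\ -\sigma'_{n+1-\alpha}): F_{n+1-\beta} \oplus F_{n+1-\alpha} \to F_{n+1-\alpha-\beta}.
\]
By minimality, $\Theta$ agrees with $(\tau,-\sigma)$ modulo $JF$. So $\Hom_A(\Theta,A/J)$ is the map $\gamma \mapsto (a\gamma,-b\gamma)$ on $\Ext_A^{n+1-\alpha-\beta}(X,A/J)$, which is injective. Then $\Hom_A(\coker \Theta,A/J) = 0$, and hence $\Theta$ is surjective. Since $F_n$ is projective, we can choose $y_n$ and $x_n$ so that $\omega_n = 0$. By induction, $\omega_n = 0$ for all $n \geq n_0$, and then $\tau'$ and $\sigma'$ commute on $F_n$ for $n > n_0$ by \eqref{eq:commutator}.
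\end{proof}

\begin{corollary} \label{corollary:two}
Let $M$ be an $R$-module.
\begin{enumerate}
\item If $c \leq 2$, then $\chi_1,\ldots,\chi_c$ eventually commute on $M$.
\item If $c \geq 2$ and $k$ is infinite, then some two elements of $\calS^2$ with linearly independent images in $S$ eventually commute on $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Set $E = \Ext_R^\bullet(M,k)$, a finitely generated $S$-module by Theorem \ref{theorem:fg}. For $c \leq 1$ there is nothing to prove. For $c = 2$, the elements of $E$ annihilated by $\chi_1$ and $\chi_2$ form a finite-dimensional vector space, so Proposition \ref{prop:pairs} applies. For (2), choose $a \in \calS^2$ such that $\ol{a}$ is nonzero and lies in no associated prime of $E$ other than $S^{>0}$. The kernel of $\ol{a}$ on $E$ is then finite-dimensional, so the proposition applies to $a$ and any $b \in \calS^2$.
\end{proof}

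\subsection{An obstruction to commutativity} \label{subsection:obstruction}

On a minimal resolution, a cochain with values in $k$ is zero as soon as its cohomology class is zero. This turns commutativity of chain maps into a condition that can be read in the derived category.

\begin{lemma} \label{lemma:obstruction}
Suppose $a,b \in \calS$ eventually commute on $X \in \D(A)$. Let
\[
N' \xrightarrow{\ \iota\ } N \xrightarrow{\ \pi\ } k \longrightarrow N'[1]
\]
be an exact triangle in $\D(A)$. Then for all $n \gg 0$, and for every $\gamma \in \Ext_A^n(X,N)$ with $a\pi\gamma = 0$ and $b\pi\gamma = 0$, there exist homogeneous classes $u,v \in \Ext_A^\bullet(X,N')$ such that
\[
\iota u = a\gamma, \qquad \iota v = b\gamma, \qquad \text{and} \qquad bu = av.
\]
\end{lemma}

\begin{proof}
We first choose a model for the triangle. Replacing $N$ by a projective resolution, we may assume that $\pi$ is a chain map. Adding to $N$ the contractible complex $A \xrightarrow{\id} A$ in degrees $0$ and $-1$, with its degree $0$ term mapping onto $k$, we may assume that $\pi$ is surjective. Dividing by the acyclic subcomplex $\cdots \to N_{j+2} \to N_{j+1} \to d(N_{j+1})$ for some $j > \max(0,\sup N)$, we may assume that $N$ is a bounded complex. Up to isomorphism, $\iota$ is now the inclusion of the subcomplex $N' = \ker(\pi)$.

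Let $\tau$ and $\sigma$ be representatives of $a$ and $b$ that commute in large degrees on the minimal resolution $F$ of $X$. Since $N$ is bounded, there is an integer $n_0$ such that $g\tau\sigma = g\sigma\tau$ for every cochain $g \in \Hom_A(F,N)$ of cohomological degree at least $n_0$.

Let $n \geq n_0$, and let $g$ be a cocycle representing $\gamma$. The cocycle $\pi g \tau \in \Hom_A(F,k)$ represents $a\pi\gamma = 0$. This complex has zero differential, so $\pi g\tau = 0$. Thus $g\tau$ is a cocycle with values in $N'$, and similarly so is $g\sigma$. Let $u$ and $v$ be their classes in $\Ext_A^\bullet(X,N')$. Then $\iota u = a\gamma$ and $\iota v = b\gamma$. The classes $bu$ and $av$ are represented in $\Hom_A(F,N')$ by $g\tau\sigma$ and $g\sigma\tau$, which are equal.
\end{proof}

We apply the lemma to the following complexes. Fix homogeneous elements $z_1,\ldots,z_m \in \calS$ of positive degrees. Given $L \in \D(A)$, set $L' = \bigoplus_{j=1}^m L[|z_j|]$, let $z_L: L \to L'$ be the morphism with components $(z_j)_L$, and choose an exact triangle
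\begin{equation} \label{eq:triangle}
L'[-1] \xrightarrow{\ \iota_L\ } P(L) \xrightarrow{\ \pi_L\ } L \xrightarrow{\ z_L\ } L'.
\end{equation}
For $m = 1$ this is Carlson's construction \cite{Carlson}. For $m \geq 2$ it is only the first step of a Koszul complex. The obstruction will come from the omitted relations $z_iz_j = z_jz_i$.

\begin{proposition} \label{prop:equations}
Let $\lambda: L \to k$ be a morphism in $\D(A)$, and let $Y \in \D(A)$. Let $a,b,w \in \calS$ be homogeneous of positive degrees, with
\[
a,b \in (z_1,\ldots,z_m) + \ann_{\calS} \Ext_A^\bullet(k,k).
\]
Suppose $a$ and $b$ eventually commute on $P(L) \oplus Y$. Then there exist an integer $e \geq 1$ and classes $r_j,r_j' \in \Ext_A^\bullet(L,k)$, for $1 \leq j \leq m$, such that
\begin{align}
z_i \Bigl( a w^e \lambda + \sum_{j=1}^m z_j r_j \Bigr) &= 0 && \text{for all $i$, and} \label{eq:first} \\
z_i \, ( b r_j - a r_j' ) &= 0 && \text{for all $i$ and $j$.} \label{eq:second}
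\end{align}
\end{proposition}

\begin{proof}
Let $\lambda': L' \to k'$ be the diagonal morphism induced by $\lambda$. By naturality $z_k \lambda = \lambda' z_L$, so there is a morphism $\phi: P(L) \to P(k)$ with
\[
\pi_k \phi = \lambda \pi_L \quad \text{and} \quad \phi \iota_L = \iota_k \lambda'.
\]
The class $\lambda\pi_L \in \Ext_A^0(P(L),k)$ is annihilated by each $z_j$, because $z_L\pi_L = 0$. It is also annihilated by $\ann_{\calS}\Ext_A^\bullet(k,k)$, because composition is $\calS$-bilinear. Hence $a\pi_k\phi = 0$ and $b\pi_k\phi = 0$.

Apply Lemma \ref{lemma:obstruction} to $X = P(L) \oplus Y$, to the triangle \eqref{eq:triangle} for the object $k$, and to the class $\gamma = (w^e\phi,0)$ with $e \gg 0$. Restricting the resulting classes to the summand $P(L)$, we get $u,v \in \Ext_A^\bullet(P(L),k'[-1])$ with
\[
\iota_k u = a w^e \phi, \qquad \iota_k v = b w^e \phi, \qquad \text{and} \qquad bu = av.
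\]
Set $U = u\iota_L$ and $V = v\iota_L$. These are classes in $\Ext_A^\bullet(L',k')$, which we regard as $m \times m$ matrices with entries in $\Ext_A^\bullet(L,k)$. One has $\iota_k(U - aw^e\lambda') = 0$, so by the long exact sequence of \eqref{eq:triangle}, the class $U - aw^e\lambda'$ factors through $z_k$. The same holds for $V - bw^e\lambda'$. Thus there exist $r_j,r_j' \in \Ext_A^\bullet(L,k)$ such that
\[
U_{ij} = \delta_{ij}\, a w^e \lambda + z_i r_j \quad \text{and} \quad V_{ij} = \delta_{ij}\, b w^e \lambda + z_i r_j'.
\]
Consecutive maps in a triangle compose to zero, so $Uz_L = u\iota_L z_L = 0$. In other words, $\sum_j z_j U_{ij} = 0$ for each $i$, which is \eqref{eq:first}. The equality $bU = aV$ gives \eqref{eq:second}.
\end{proof}

\section{Hypersurfaces and counterexamples} \label{section:hypersurfaces}

\subsection{Hypersurfaces and support} \label{subsection:support}

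Until Section \ref{subsection:groups} we take $A = R$. The space $S^2$ is dual to $I/\fn I$. Given $f \in I \setminus \fn I$, let $\fp_f \subset S$ be the prime ideal generated by the linear forms that vanish on the class of $f$. We may always choose the generators of $I$ so that $f_1 = f$, and then
\begin{equation} \label{eq:point}
\fp_f = (\chi_2,\ldots,\chi_c) \quad \text{and} \quad S/\fp_f = k[\chi_1].
\end{equation}
The \emph{support} of an $R$-module $M$ is the set of homogeneous primes containing $\ann_S \Ext_R^\bullet(M,k)$. The following is the commutative counterpart of \cite[Theorem 3.4.1]{DK}.

\begin{theorem}[Avramov \cite{Avramov}; see {\cite[Theorem 2.5]{ABsupport}}] \label{theorem:support}
Let $M$ be an $R$-module, and let $f \in I \setminus \fn I$. Then $\fp_f$ is in the support of $M$ if and only if $\pd_{Q/(f)} M = \infty$.
\end{theorem}

In codimension three, this tells us where a non-commuting pair must be sought.

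\begin{corollary}
Suppose $c = 3$, and let $M$ be an $R$-module with $\pd_{Q/(f_1)} M < \infty$. Then $\chi_2$ and $\chi_3$ eventually commute on $M$.
\end{corollary}

\begin{proof}
The elements of $\Ext_R^\bullet(M,k)$ annihilated by $\chi_2$ and $\chi_3$ form a finitely generated graded $k[\chi_1]$-module. If this module were infinite-dimensional, it would contain a shifted copy of $S/\fp_{f_1}$, and $\fp_{f_1}$ would be in the support of $M$. This is excluded by Theorem \ref{theorem:support}, so Proposition \ref{prop:pairs} applies.
\end{proof}

\subsection{Periodic modules} \label{subsection:periodic}

\begin{theorem} \label{theorem:periodic}
Suppose $c \geq 3$, and let $f \in I \setminus \fn I$. Then there exists a nonzero maximal Cohen--Macaulay $R$-module $M$ with the following properties, in which $N$ denotes an arbitrary $R$-module:
\begin{enumerate}
\item \label{item:periodic} $\Omega_2 M \cong M$.
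\item \label{item:support} For $g \in I \setminus \fn I$, one has $\pd_{Q/(g)} M = \infty$ if and only if $\fp_g = \fp_f$.
\item \label{item:two} If $a,b \in \calS^2$, and if $\ol{a}$ and $\ol{b}$ are linearly independent elements of $\fp_f$, then $a$ and $b$ do not eventually commute on $M \oplus N$.
\item \label{item:three} No three elements of $\calS^2$ with linearly independent images in $S$ eventually commute on $M \oplus N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the generators of $I$ so that $f_1 = f$, and set $\fp = \fp_f$. We first cut the support of $k$ down to $\fp$, by the method used in \cite{AI,Bergh} to realize varieties. Set $L_1 = k$, and for $2 \leq i \leq c$ choose an exact triangle
\[
L_i \longrightarrow L_{i-1} \xrightarrow{\ \chi_i^3\ } L_{i-1}[6] \longrightarrow L_i[1].
\]
Set $L = L_c$, and let $\lambda: L \to k$ be the composite of the maps $L_i \to L_{i-1}$. By Lemma \ref{lemma:free}, the sequence $\chi_2^3,\ldots,\chi_c^3$ is regular on $\calE$. So by induction on $i$, the long exact sequences in $\Ext_R^\bullet(-,k)$ give an isomorphism of $S$-modules
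\begin{equation} \label{eq:ExtL}
\calE/(\chi_2^3,\ldots,\chi_c^3)\calE \cong \Ext_R^\bullet(L,k), \qquad 1 \mapsto \lambda.
\end{equation}
Now form $X = P(L)$ as in \eqref{eq:triangle}, using the sequence $\chi_2,\ldots,\chi_c$ for $z_1,\ldots,z_m$. Let $F$ be the minimal resolution of $X$.

We claim that for $a$ and $b$ as in \eqref{item:two}, and for any $Y \in \D(R)$, the elements $a$ and $b$ do not eventually commute on $X \oplus Y$. Suppose that they do. Since $\fm\calS$ annihilates $\calE$, Proposition \ref{prop:equations} applies with $w = \chi_1$. Index the resulting classes $r_j$ and $r_j'$ by $2 \leq j \leq c$. Set
\[
B = S/\bigl( \fp^3 + (\chi_1-1) \bigr) = k[\chi_2,\ldots,\chi_c]/(\chi_2,\ldots,\chi_c)^3.
\]
By \eqref{eq:ExtL}, the map $\rho$ of Lemma \ref{lemma:free} induces an $S$-linear map $\Ext_R^\bullet(L,k) \to B$ that sends $\lambda$ to $1$. Let $\mu_j,\mu_j' \in k$ be the constant terms of the images of $r_j$ and $r_j'$. Then \eqref{eq:first} and \eqref{eq:second} give
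\[
\chi_2 \Bigl( \ol{a} + \sum_{j=2}^c \mu_j \chi_j \Bigr) = 0 \quad \text{and} \quad \chi_2 \bigl( \mu_j \ol{b} - \mu_j' \ol{a} \bigr) = 0 \qquad \text{in $B$.}
\]
Multiplication by $\chi_2$ is injective on the linear forms in $B$. Since $\ol{a}$ and $\ol{b}$ are linearly independent, the second equation forces $\mu_j = 0$ for all $j$. The first equation then gives $\ol{a} = 0$, a contradiction. This proves the claim. Such pairs $a,b$ exist because $c \geq 3$, so the claim also shows that $F_n \neq 0$ for infinitely many $n$.

By \eqref{eq:ExtL}, the module $\Ext_R^\bullet(L,k)$ is finitely generated over $k[\chi_1]$ and is annihilated by a power of $\fp$. By \eqref{eq:triangle}, the same is true of $\Ext_R^\bullet(X,k)$. Hence $\chi_1: \Ext_R^i(X,k) \to \Ext_R^{i+2}(X,k)$ is bijective for $i \gg 0$. By Nakayama's Lemma, $t_1: F_{i+2} \to F_i$ is then an isomorphism for $i \gg 0$. Choose $n \geq \sup X + \dim R$ such that this holds for all $i \geq n$, and set $M = \Omega_n X$. Then $M$ is nonzero, and it is maximal Cohen--Macaulay because it is a $(\dim R)$-th syzygy over a Cohen--Macaulay ring. The map $t_1$ induces the isomorphism in \eqref{item:periodic}.

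Up to a shift in degree, $\Ext_R^\bullet(M,k)$ is the submodule $\Ext_R^{\geq n}(X,k)$. It is infinite-dimensional and is annihilated by a power of $\fp$, so by \eqref{eq:point} the radical of its annihilator is $\fp$. Now \eqref{item:support} follows from Theorem \ref{theorem:support}. Since $M \oplus N = \Omega_n(X \oplus N[n])$, statement \eqref{item:two} follows from the claim and Lemma \ref{lemma:syzygy}. Finally, a three-dimensional subspace of $S^2$ meets the hyperplane $\fp \cap S^2$ in dimension at least two. So \eqref{item:three} follows from \eqref{item:two} and Remark \ref{remark:polynomials}.
\end{proof}

\begin{corollary} \label{corollary:dichotomy}
Conjecture \ref{conjecture} holds for all finitely generated $R$-modules if and only if $c \leq 2$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lemma:syzygy}, Corollary \ref{corollary:two}(1), and Theorem \ref{theorem:periodic}\eqref{item:three}.
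\end{proof}

\begin{remark} \
\begin{enumerate}
\item When $k$ is infinite, the number three in Theorem \ref{theorem:periodic}\eqref{item:three} is optimal, by Corollary \ref{corollary:two}(2).

\item Suppose $k$ is algebraically closed and $c \geq 3$, and let $N$ be a module of infinite projective dimension. By the Nullstellensatz, the support of $N$ contains some $\fp_f$. For the corresponding module $M$, the counterexample $M \oplus N$ has the same support as $N$. So every nontrivial support, and hence every complexity from $1$ to $c$, occurs among the counterexamples.
\end{enumerate}
\end{remark}

\subsection{Operators of higher degree} \label{subsection:higher}

A weaker form of Conjecture \ref{conjecture} would ask only that some homogeneous system of parameters, allowed to depend on the module, eventually commute. This fails as well.

\begin{theorem} \label{theorem:higherdegree}
Suppose $c \geq 3$. Then there exists a maximal Cohen--Macaulay $R$-module $M$ with the following property. If $s_1,s_2,s_3 \in \calS$ are homogeneous of positive degrees, and if their images form a regular sequence in $S$, then they do not eventually commute on $M \oplus N$ for any $R$-module $N$.
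\end{theorem}

\begin{proof}
Set $\fp = (\chi_2,\ldots,\chi_c)$, and form $X = P(k)$ using the sequence $\chi_2,\ldots,\chi_c$. Set $M = \Omega_n X$ for some $n \geq \sup X + \dim R$. Suppose that $s_1,s_2,s_3$ eventually commute on $M \oplus N$, and hence on $X \oplus N[n]$.

By Remark \ref{remark:polynomials}, we may replace the $s_i$ by powers and assume that they have a common degree. The component of $S/\fp$ in that degree is one-dimensional. So after an invertible $R$-linear substitution, we may also assume that $a = s_1$ and $b = s_2$ have images in $\fp$. The ideal $(\ol{a},\ol{b},\ol{s}_3)$ still has height three. Therefore $\ol{a}$ and $\ol{b}$ are nonzero and have no common irreducible factor.

Apply Proposition \ref{prop:equations} with $L = k$, $\lambda = 1$, and $w = \chi_1$, and then apply $\rho$. Since $S$ is a domain, we obtain elements $g_j,g_j' \in S$ with
\[
\ol{a}\chi_1^e + \sum_{j=2}^c \chi_j g_j = 0 \quad \text{and} \quad \ol{b}g_j = \ol{a}g_j'.
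\]
By the second equation, $\ol{a}$ divides each $g_j$. Cancelling $\ol{a}$ from the first equation gives $\chi_1^e \in \fp$, which contradicts \eqref{eq:point}.
\end{proof}

\subsection{A module of length three} \label{subsection:example}

In the next example the triangle of Lemma \ref{lemma:obstruction} comes from a short exact sequence of modules.

\begin{proposition} \label{prop:example}
Let $k$ be any field, let $Q = k[[x_1,x_2,x_3]]$, and let $f_i = x_i^2$ for $1 \leq i \leq 3$. Then $\chi_2$ and $\chi_3$ do not eventually commute on $M = R/(x_1,x_2x_3)$.
\end{proposition}

\begin{proof}
The minimal resolution of $k$ over $R$ is the tensor product of its periodic resolutions over the three rings $k[x_i]/(x_i^2)$, and $t_i$ is the periodicity map of the $i$-th factor. So $\calE$ is the skew polynomial ring on the classes $\xi_1,\xi_2,\xi_3 \in \calE^1$ dual to $x_1,x_2,x_3$, with $\xi_i\xi_j = -\xi_j\xi_i$ for $i \neq j$, and $\chi_i$ acts as $\pm\xi_i^2$. In particular, $\calE$ is a domain.

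The module $M$ has basis $1,x_2,x_3$, and it fits into an exact sequence
\[
0 \longrightarrow k^2 \xrightarrow{\ \iota\ } M \xrightarrow{\ \pi\ } k \longrightarrow 0.
\]
Up to sign, the class of this sequence is the column $\xi$ with entries $\xi_2$ and $\xi_3$. Since $\xi\pi = 0$, one has $\chi_2\pi = \chi_3\pi = 0$.

Suppose $\chi_2$ and $\chi_3$ eventually commute on $M$. Apply Lemma \ref{lemma:obstruction} with $a = \chi_2$, $b = \chi_3$, and $\gamma = \chi_1^e \id_M$ for $e \gg 0$. Set $U = u\iota$ and $V = v\iota$, regarded as matrices over $\calE$ with indices in $\{2,3\}$. Then $\iota U = \chi_2\chi_1^e\iota$ and $\iota V = \chi_3\chi_1^e\iota$. By the long exact sequence, there exist $r_j,r_j' \in \calE$ with
\[
U_{ij} = \delta_{ij}\chi_2\chi_1^e + \xi_i r_j \quad \text{and} \quad V_{ij} = \delta_{ij}\chi_3\chi_1^e + \xi_i r_j'.
\]
One has $U\xi = u\iota\xi = 0$ and $\chi_3U = \chi_2V$. After cancelling $\xi_i$ on the left, these equations become
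\[
\chi_2\chi_1^e + r_2\xi_2 + r_3\xi_3 = 0 \quad \text{and} \quad \chi_3 r_j = \chi_2 r_j'.
\]
Since $\calE$ is free over $S$, the second equation gives $r_j \in \chi_2\calE$. The first then gives $\chi_1^e \in \calE\xi_2 + \calE\xi_3$. This is impossible, because $\chi_1^e$ maps to $\pm\xi_1^{2e} \neq 0$ in $\calE/(\xi_2,\xi_3) = k[\xi_1]$.
\end{proof}

\subsection{Applications to finite group schemes} \label{subsection:groups}

Now let $A = kG$ and $\calS = \opH^{\mathrm{ev}}(G,k)$. The algebra $kG$ need not be a complete intersection, and $\calS$ need not be a domain. In place of $\fp_f$ we use a point of the cohomological spectrum at which $\calS$ has depth at least two.

\begin{theorem} \label{theorem:groups}
Let $G$ be a finite group scheme over a field $k$, and let $r$ be the Krull dimension of $\calS = \opH^{\mathrm{ev}}(G,k)$.
\begin{enumerate}
\item If $r \leq 2$, then every homogeneous system of parameters of $\calS$ eventually commutes on every finite-dimensional $G$-module.
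\item If $r \geq 3$, then there exists a finite-dimensional $G$-module on which no homogeneous system of parameters of $\calS$ eventually commutes.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may assume that $r = 2$. Let $a,b$ be a homogeneous system of parameters, and let $M$ be a $G$-module. By Theorem \ref{theorem:fg}, $\Ext_A^\bullet(M,A/J)$ is finitely generated over $k[a,b]$. So the elements annihilated by both $a$ and $b$ form a finite-dimensional space, and Proposition \ref{prop:pairs} applies.

For (2), let $C \subseteq \calS$ be the polynomial ring on some homogeneous system of parameters. Choose a maximal $C$-linearly independent set of homogeneous elements of $\calS$. The quotient of $\calS$ by their span is a finitely generated graded torsion $C$-module, so it is annihilated by a nonzero homogeneous $w \in C$ of positive degree. Then $\calS[w^{-1}]$ is free over $C[w^{-1}]$. Choose a homogeneous prime $\fq \subset C$ of height $r-1$ with $w \notin \fq$, and let $\fp \subset \calS$ be a prime lying over $\fq$. Then $w \notin \fp$, and $\fp$ is homogeneous because it is minimal over $\fq\calS$. The local ring $\calS_\fp$ is flat over the regular local ring $C_\fq$, so it has depth at least $r-1 \geq 2$.

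Let $z_1,\ldots,z_m$ be homogeneous generators of $\fp$, form $X = P(k)$, and set $M = \Omega_n X$ for some $n \geq \sup X$. Suppose that some homogeneous system of parameters eventually commutes on $M$, and hence on $X$. Let $C'$ be the subalgebra that it generates. Since $\calS$ is finite over $C'$, the ideal $\fp \cap C'$ lies in no prime of $\calS$ properly contained in $\fp$. Applying homogeneous prime avoidance twice, we find homogeneous elements $a,b \in \fp \cap C'$ that form a regular sequence on $\calS_\fp$. They eventually commute on $X$, by Remark \ref{remark:polynomials}.

Apply Proposition \ref{prop:equations} with $L = k$, $\lambda = 1$, $Y = 0$, and the element $w$. Project the resulting equations from $\opH^\bullet(G,k)$ onto its $\calS$-module summand $\calS$, and localize at $\fp$. Since $\calS_\fp$ has positive depth, none of its nonzero elements is annihilated by all of the $z_i$. We therefore obtain $g_j,g_j' \in \calS_\fp$ with
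\[
a w^e + \sum_{j=1}^m z_j g_j = 0 \quad \text{and} \quad b g_j = a g_j'.
\]
Because $a,b$ is a regular sequence, each $g_j$ lies in $a\calS_\fp$. Cancelling $a$ from the first equation gives $w^e \in \fp\calS_\fp$, a contradiction.
\end{proof}

If $G$ is a finite group and $k$ has characteristic $p$, then $r$ is the $p$-rank of $G$ by Quillen's theorem \cite{Quillen}. In that case the dividing line in Theorem \ref{theorem:groups} is whether $G$ contains an elementary abelian subgroup of order $p^3$.

\end{document}
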